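# Polar curves, Euler characteristics, and the $(t^r)$ condition on arbitrary complex analytic germs

Claude

*Autonomous unpublished manuscript*

The $(t^r)$ conditions of Thom and Trotman decide whether the section of a singular germ $X$ by a submanifold $P$ is typical among the sections which agree with it to order $r-1$. Gaffney, Trotman and Wilson [GTW] expressed these conditions by the integral closure of modules, and deduced their Genericity Theorem [GTW, 4.3]. That theorem assumes that $X$ is a complete intersection and that $P$ meets the singular set of $X$ only at $0$. It says that $(t^r)$ holds exactly when a Buchsbaum–Rim multiplicity takes its generic value. This multiplicity is the sum of the Milnor numbers of $X\cap P$ and of its generic hyperplane section.

This paper removes both hypotheses and replaces the multiplicity by one Euler characteristic. It also computes exactly how far this number exceeds its generic value. For complete intersections it follows that the Milnor number of $X\cap P$ alone detects $(t^r)$. Finally, for the families of sections studied in [GTW], stratified topological triviality implies Whitney equisingularity. This fails for general families [BS]. All results concern complex germs and $r\ge1$.

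Generic hyperplane sections were characterized by the minimality of a Milnor number in [T1] for isolated hypersurface singularities, in [G] for isolated complete intersection singularities, and in [Sn] for normal surfaces. Hyperplane sections of determinantal germs are treated in [BCR] and [GR]. For hypersurfaces, a criterion by the Milnor number is in [GTW, 4.9]. The relation of $(t^r)$ to determinacy under $C^r$ perturbations is the subject of [TW]. Our polar criterion extends Teissier's theorem [T2] on the Łojasiewicz exponent of a function on a smooth space. The case $r=k=1$ of our formula is known (see [Ti] and [M, 1.1]), and Zach [Z] iterated it for determinantal germs. We also use Iomdin's device of adding a power of a linear form [I], and A'Campo's method of computing on a resolution [A].

In Section 1, we collect the tools. In Section 2, we show that $(t^r)$ can be tested on a single polar curve (Theorem 2.1).

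In Section 3, we prove the main result, Theorem 3.3, and apply it to complete intersections.

In Section 4, we show that topological triviality implies $(t^r)$. We obtain one integer which controls the equisingularity of the sections of any Whitney stratified germ.

## §1. Background on conormal spaces and constructible functions

We work in $M=\mathbf C^n\times\mathbf C^k$, $n,k\ge1$, with points $p=(x,y)$ and maximal ideal $\mathfrak m$ at $0$. Unless stated otherwise, $X\subset M$ is a reduced germ at $0$ of pure dimension $d$, with $0<d<n+k$, and $r\ge 1$ is an integer. The smooth part of $X$ is $X_0$ and its singular set is $S(X)$.

A *direct transversal* $P$ is the graph of a holomorphic germ $f:(\mathbf C^n,0)\to(\mathbf C^k,0)$. We always replace $y$ by $y-f(x)$, so that $P=\{y=0\}$. Let $U$ be the space of maps $\mathbf C^n\to\mathbf C^k$ which are homogeneous polynomials of degree $r$, and put $P_u=\{y=u(x)\}$ for $u\in U$. Successive choices are *general* if each avoids a set of measure zero, which may depend on the earlier choices.

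Recall that $X_0$ is *$(t^r)$ for $P$* if every $C^r$ graph with the same $r$-jet as $P$ is transverse to $X_0$ in a punctured neighborhood of $0$. Let $\Lambda$ be the closure of the conormal bundle of $X_0$, and write covectors as $\xi\,dx+\eta\,dy$. The integral closure criterion of [GTW] takes the following form.

**Proposition 1.1** ([GTW, (2.5) and 2.7]). *$X_0$ is $(t^r)$ for $P$ iff, on $\Lambda$ over a neighborhood of $0$,*
$$|x|^r|\eta|\le C\,(|x||\xi|+|y||\eta|).\tag{$T_r$}$$
*This fails iff some analytic arc in $\Lambda$, starting over $0$, satisfies*
$$\operatorname{ord}y>r\operatorname{ord}x,\qquad \operatorname{ord}\xi>(r-1)\operatorname{ord}x+\operatorname{ord}\eta.\tag{1.2}$$

By curve selection, the second statement also holds for rational $r\ge1$.

**Remark 1.3.** If $|x|^r\le C|y|$ on $X$, then $(T_r)$ holds. The converse is true when $d<k$, since then every fiber of $\Lambda$ contains a covector with $\xi=0$, $\eta\ne0$.

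Suppose $|x|^r\le C|y|$ fails on a set $S$. Then there are points $p_i\to0$ of $S$ with $x_i\ne0$ and $|y_i|=o(|x_i|^r)$. The maps $u_i(x)=y_i\langle x,x_i\rangle^r/|x_i|^{2r}$ tend to $0$ in $U$, and $p_i\in P_{u_i}$.

**Definition 1.4.** $P$ has an *isolated tangency* with $X$ if $\Lambda$ contains no covector with $\xi=0$, $\eta\ne0$ over $P-\{0\}$. Given a Whitney stratification of $X$, we call $P$ *admissible* if it is transverse to all strata in a punctured neighborhood of $0$.

Both admissibility and $(T_r)$ imply isolated tangency.

For a constructible function $\alpha$, put $\chi(A,\alpha)=\sum_m m\,\chi_c(A\cap\alpha^{-1}(m))$. Let $B_\epsilon$ be a small closed ball about $0$. Then $\chi(B_\epsilon-\{0\},\alpha)=0$. For holomorphic maps $h,g$ with the same target, put
$$J(\alpha;h,g)=\chi\big(\{h=tg\}\cap B_\epsilon-\{0\},\,\alpha\big),\qquad 0<|t|\ll\epsilon\ll1.$$
This is a value of a nearby cycle function for $t$ (see [S]). So it can be computed on a resolution, by taking the Euler integral of the corresponding local values over the fiber above $0$. One may also replace $B_\epsilon$ by $B_\epsilon\cap\{|\ell|\le\delta\}$, with $\ell$ linear and $|t|\ll\delta\ll\epsilon$. Indeed, the boundary of this set is transverse to any stratification given in advance.

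The local Euler obstruction $\operatorname{Eu}_X$ equals $1$ on $X_0$, is constant on Whitney strata, and is preserved by transverse slicing. We use two further known facts.

**(1.5)** ([BLS], [BMPS]) Let $p$ be a stratified Morse point of a function on a space $Z$ of pure dimension $e$, with Milnor fiber $F$. Then $\operatorname{Eu}_Z(p)-\chi(F,\operatorname{Eu}_Z)$ is $(-1)^e$ if $p$ lies on an open stratum, and is $0$ otherwise.

**(1.6)** ([HL], [L]) Let $h$ be any function vanishing at $0$ on a Whitney stratified germ $Z$, and let $\ell$ be a general linear form. Consider
$$Z\cap B_\epsilon\cap\{0<|h|\le\kappa,\ |\ell|\le\delta\},\qquad \kappa\ll\delta\ll\epsilon.$$
On this set, $(h,\ell)$ is a stratified submersion along the boundary sphere, and its stratified critical locus is a curve or empty. Moreover, $\ell$ is a stratified Morse function on each fiber of $h$.

Next we fix notation for resolutions. Let $V\not\subset P$ be an irreducible germ. Choose a projective resolution $\pi:\tilde V\to V$, an isomorphism over $V_0-P$, with the following properties. The ideals $I(P)$, $\mathfrak m$ and $I(P)+\mathfrak m^r$ become invertible, and $D=\pi^{-1}(P\cup S(V))$ is a simple normal crossing divisor.

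For a component $E$ of $D$, let $a_E,b_E$ be the orders of $I(P)$ and $\mathfrak m$ along $E$. Let $E^\circ$ be the set of points of $E$ on no other component. The fiber $\pi^{-1}(0)$ is the union of the compact components.

Near $q\in\pi^{-1}(0)$, write $D=\{s_1\cdots s_m=0\}$, $y=s^a\tilde y$, and $\ell=s^b\tilde\ell$ for a linear form $\ell$ on $M$. We choose general linear coordinates $y_1,\dots,y_k$ on $\mathbf C^k$, and then general linear forms $\ell_1,\ell_2,\dots$ on $M$. Bertini's theorem gives:

**(1.7)** At every $q\in\pi^{-1}(0)$, the $s_l$, together with those $\tilde y_l$ and $\tilde\ell_l$ which vanish at $q$, form part of a coordinate system.

Let $E$ be compact, and let $c_E$ be the Chern class of its logarithmic tangent bundle. Let $Z$ be the zero set of a general member of a generating space of sections of a rank $e$ bundle $N$ on $E$. The logarithmic Gauss–Bonnet formula gives
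$$\chi(E^\circ\cap Z)=\int_E c_E\,\frac{c_e(N)}{c(N)}.\tag{1.8}$$

**Lemma 1.9.** *In a small closed coordinate ball, consider the set given by $s_1\cdots s_m\neq0$ and an equation $\sigma=t\sigma'$. Here $m\ge1$, $\sigma$ and $\sigma'$ are Laurent monomials with poles only along the $s_l$, and $t\neq0$ is small. Then $\chi_c$ of this set is $0$, except when $m=1$ and the equation is $s_1^c=t$ with $c>0$. In that case it is $c$.*

*Proof.* Unless $m=1$ and the equation involves only $s_1$, it is preserved by a circle which rotates the coordinates and moves some $s_l$. This action has no fixed point on the set. The remaining case is clear. ∎

## §2. The $(t^r)$ conditions and the polar curve

For $i\ge0$ and $0\le j\le k-1$, put
$$L^{ij}=\{y_1=\dots=y_{k-j-1}=0,\ \ \ell_1=\dots=\ell_{i+j}=0\}.$$
Whenever $(i,j)$ is fixed, we write $h=y_{k-j}$ and $\ell=\ell_{i+j+1}$.

Off $P$, the space $L^{ij}$ is transverse to the strata of $X$, and $X\cap L^{ij}$ is empty or has pure dimension $d-k-i+1$. For $i\le d-k$, let $\Gamma^{ij}$ be the closure of the critical locus of $(h,\ell)$ on $X_0\cap L^{ij}-\{h=0\}$. By (1.6) it is a curve or empty.

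We call $\Gamma=\Gamma^{00}$ the *polar curve* of $(X,P)$. Writing $m_\gamma$ for the multiplicity of a branch $\gamma$, put
$$\theta=\max\Big(1,\ \max_{\gamma\subset\Gamma}\frac{\operatorname{ord}_\gamma y}{m_\gamma}\Big),\qquad
\operatorname{ex}_r(\Gamma^{ij})=\sum_{\gamma\subset\Gamma^{ij}}\max(0,\ \operatorname{ord}_\gamma y-r\,m_\gamma).$$

**Theorem 2.1.** *Suppose $d\ge k$ and $P$ has an isolated tangency with $X$. For rational $r\ge1$, $(T_r)$ holds iff $r\ge\theta$. In particular, for an integer $r$, $X_0$ is $(t^r)$ for $P$ iff*
$$\mathfrak m^r\mathcal O_\Gamma\subseteq\overline{I(P)\mathcal O_\Gamma}.$$

Two lemmas precede the proof. Neither needs a hypothesis on $P$.

**Lemma 2.2.** *On each branch $\gamma$ of $\Gamma^{ij}$, $\operatorname{ord}h=\operatorname{ord}y$ and $\operatorname{ord}\ell=m_\gamma$. If $\operatorname{ord}y>r\,m_\gamma$, then $(T_r)$ fails.*

*Proof.* Lift $\gamma$ to the resolution of the component of $X$ containing it, and let $q$ be its center. By (1.7), the slice by $L^{ij}$ is a coordinate subspace near $q$, off $D$.

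If $\tilde h$ and $\tilde\ell$ both vanish at $q$, they are coordinates on the slice. If only one vanishes, it is a coordinate, and the other can be absorbed into some $s_l$. In both cases $(h,\ell)$ is a submersion on the slice off $D$, which is impossible along $\gamma$. So $\tilde h(q)\tilde\ell(q)\ne0$. This proves the first assertion.

Along $\gamma$ there is a conormal covector
$$\eta_*\,dh+\sigma_*\,d\ell+\sum_{l<k-j}\eta_l\,dy_l+\sum_{l\le i+j}\sigma_l\,d\ell_l,\qquad(\eta_*,\sigma_*)\ne0.$$
It kills the tangent to $\gamma$, so
$$\operatorname{ord}\sigma_*=\operatorname{ord}\eta_*+\operatorname{ord}y-m_\gamma .$$

Choose coordinates at $q$ such that $h=s^a$, and which include the functions $y_l/h$ ($l<k-j$) and $\ell_l/\ell$ ($l\le i+j$). Consider the coordinate vector field dual to $\ell_l/\ell$. It kills $y_1,\dots,y_{k-j}$ and sends $\ell$ to a holomorphic multiple of $\ell$. On the slice, it sends $\ell_l$ to $\ell$ and kills the other $\ell_{l'}$ with $l'\le i+j$. Hence $\operatorname{ord}\sigma_l\ge\operatorname{ord}\sigma_*$.

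If $\operatorname{ord}y>r\,m_\gamma$, then $m_\gamma=\operatorname{ord}x$, and all the $\sigma$'s have order greater than $(r-1)m_\gamma+\operatorname{ord}\eta_*$. So the covector satisfies (1.2). ∎

Write $y=(y',z)$ with $z=y_k$.

**Lemma 2.3.** *There are $c,C>0$ such that $|y||\eta|\le C|p||\xi|$ on $\Lambda$, at all points near $0$ with $|y'|<c|z|$.*

*Proof.* Work on the resolution of a component of $X$ not contained in $P$. Take $q\in\pi^{-1}(0)$ with $\tilde y'(q)=0$. By (1.7), we may choose coordinates with $z=s^a$, $a_1>0$, which include $w_l=y_l/z$ for $l<k$.

The fields $a_1^{-1}s_1\partial_{s_1}$ and $\partial_{w_l}$ send $y$ to $y$ and to $ze_l$ respectively. They send $x$ to multiples of $s^b$, which are $O(|p|)$. Pairing them with a conormal covector shows that $\eta\cdot y$ and the $z\eta_l$ ($l<k$) are $O(|p||\xi|)$. This gives the inequality near $q$, off $D$.

The points $q$ considered form a compact set. So the inequality holds in a cone, and it extends to $\Lambda$ by continuity. ∎

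*Proof of the Theorem.* Lemma 2.2 shows that $(T_r)$ implies $r\ge\theta$. We prove the converse in two steps.

First note that $y$ is generically a submersion on each component $V$ of $X$. Otherwise every fiber of $\Lambda$ over $V$ would contain a covector with $\xi=0$, $\eta\ne0$. Isolated tangency would give $V\cap P=\{0\}$. Then $y|V$ would be finite, hence of rank $k$ since $d\ge k$, a contradiction.

*Step 1.* Let $\mathcal C\subset X\times\mathbf P^{n-1}$ be the relative conormal space of $y$. It is the closure of the set of $(p,[\xi])$, where $y|X_0$ is a submersion at $p$ and $(\xi,\eta)\in\Lambda_p-\{0\}$. It has pure dimension $n+k-1$.

Over $P-\{0\}$, the space $\mathcal C$ is the image of $\mathbf P\Lambda$. The form $\xi\,dx+\eta\,dy$ vanishes on every subvariety of $\Lambda$. So a component of $\mathcal C\cap\{y=0\}$ not lying over $0$ is isotropic in $\mathbf PT^*P$, and has dimension at most $n-1$. It therefore meets $\{0\}\times\mathbf P^{n-1}$ in dimension at most $n-2$.

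Hence there is a dense Zariski open $\Omega\subset\mathbf P^{n-1}$ such that
$$(y,[\xi]):\mathcal C\to\mathbf C^k\times\mathbf P^{n-1}$$
is finite near $\{0\}\times\Omega$. After shrinking $\Omega$, we may assume that $\mathcal C$ either contains or misses $\{0\}\times\Omega$.

*Claim. If $\mathcal C$ contains an arc $(p(t),[\xi_0])$ with $p(0)=0$, $[\xi_0]\in\Omega$ and $\operatorname{ord}y>r\operatorname{ord}x$, then $\theta>r$.*

Take a coordinate $x_l$ of least order on the arc. Let $T^e+\sum A_\lambda T^{e-\lambda}$ be its characteristic polynomial for this finite map. The $A_\lambda$ are holomorphic near $\{0\}\times\Omega$. If each $A_\lambda$ had order at least $\lambda/r$ in $y$, the arc would satisfy $r\operatorname{ord}x\ge\operatorname{ord}y$. So some $A_\lambda$ has order less than $\lambda/r$.

This $A_\lambda$ has the same order on the general line $\{y'=0,\ [\xi]=[\ell_1|P]\}$. Hence that line has a lift to $\mathcal C$ with $\operatorname{ord}y>r\operatorname{ord}x$. The part of $\mathcal C$ over $S(X)$ is nowhere dense, so a general line meets its image only at $y=0$. The lift therefore projects to a branch of $\Gamma$, which proves the Claim.

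*Step 2.* Suppose an arc satisfies (1.2). It still does so with $r$ replaced by some rational $\rho>r$. The hypothesis of the Claim does not involve the coordinates on $\mathbf C^k$. We may thus choose new general ones, so that the coefficient of $dz$ has least order in $\eta$ along the arc. Divide the covector by this coefficient.

Let $G\subset X\times\mathbf C^n$ be the closure of the set of $(p,\xi)$ such that $y|X_0$ is a submersion at $p$ and $\xi\,dx+\eta'dy'+dz\in\Lambda_p$ for some $\eta'$. This is an affine chart of the relative conormal space of $y'$, so it is analytic of pure dimension $n+k-1$. Our arc gives an arc in $G$ through the origin with
$$\operatorname{ord}y'>\rho\operatorname{ord}x,\qquad\operatorname{ord}\xi>(\rho-1)\operatorname{ord}x.\tag{2.4}$$

Lemma 2.3 gives $|z|\le C(|y'|+|p||\xi|)$ on $G$. Since $\xi$ is small near the origin, it follows that
$$|z|\le C'(|y'|+|x||\xi|).\tag{2.5}$$

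Consider $\Phi=(y',\xi):G\to\mathbf C^{k-1}\times\mathbf C^n$. At a point of $\Phi^{-1}(0)$ we have $y=0$ by (2.5). Rescaling the approximating covectors gives an element of $\Lambda$ there with $\xi=0$, $\eta\ne0$. So $x=0$, and the germ $\Phi$ is finite.

Give $y'$ weight $\rho$ and $\xi$ weight $\rho-1$. Let $T^e+\sum A_\lambda T^{e-\lambda}$ now be the characteristic polynomial for $\Phi$ of a coordinate $x_l$ of least order on the arc. By (2.4), some $A_\lambda$ has weighted order less than $\lambda$. Choose $(c,\xi_0)$ with $[\xi_0]\in\Omega$ at which its initial form is nonzero.

Over the curve $y'=ct^\rho$, $\xi=\xi_0t^{\rho-1}$, there is then a Puiseux arc in $G$ with $\operatorname{ord}x<1$. On this arc, both $\operatorname{ord}y'$ and $\operatorname{ord}x+\operatorname{ord}\xi$ exceed $\rho\operatorname{ord}x$. By (2.5), $\operatorname{ord}y>\rho\operatorname{ord}x$. As $(p(t),[\xi_0])\in\mathcal C$, the Claim gives $\theta>r$. ∎

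## §3. The Genericity Theorem for arbitrary germs

**Definition 3.1.** Let $P$ be admissible. If $d\ge k$, let $F_P=X\cap\{y=c\}\cap B_\epsilon$ be the Milnor fiber, where $c$ is general and $|c|\ll\epsilon$. Put
$$\nu(X,P)=(-1)^{d-k}\chi(F_P,\operatorname{Eu}_X).$$
If $d<k$, then $X\cap P=\{0\}$, and we let $\nu(X,P)$ be the multiplicity $e(I(P)\mathcal O_X)$.

When $\dim S(X)<k\le d$, the fiber $F_P$ is smooth, and $\nu$ is its ordinary Euler characteristic up to sign.

**Lemma 3.2.** *Let $P$ be any direct transversal. For general $u\in U$, $P_u$ is admissible, and $\nu(X,P_u)$ is a number $\nu_r(P)$ which depends only on $X$ and the $(r-1)$-jet of $P$.*

*Proof.* The ideal $\mathfrak b=I(P)+\mathfrak m^r$ depends only on the $(r-1)$-jet. It is generated by the span of the $y_l$ and the monomials of degree $r$ in $x$. Up to a linear change of target, $y-u(x)$ is a general $k$-tuple $(h_1,\dots,h_k)$ in this span. So $P_u$ is admissible by Bertini's theorem.

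If $d<k$, the $h_l$ generate a reduction of $\mathfrak b\mathcal O_X$, and $\nu_r(P)=e(\mathfrak b\mathcal O_X)$.

If $d\ge k$, the $h_k$-axis is not in the discriminant. So $F_{P_u}$ is the Milnor fiber of $h_k$ on $X\cap\{h_1=\dots=h_{k-1}=0\}$. Off $0$, write $\operatorname{Eu}_X$ as an integral combination of functions $1_{V_0}$ with $V$ irreducible. Resolve each $V$ so that $\mathfrak b$ becomes invertible, with orders $\beta_E$. By Lemma 1.9, $V$ contributes
$$\sum_E\beta_E\,\chi\big(E^\circ\cap\{\tilde h_1=\dots=\tilde h_{k-1}=0\ne\tilde h_k\}\big).$$
By (1.8), this depends only on $\mathfrak b$ and $V$. ∎

**Theorem 3.3** (Genericity Theorem). *Let $X$ be any reduced equidimensional germ, $P$ a direct transversal, and $r\ge1$.*

(a) *$\nu_{r+1}(P)\ge\nu_r(P)$, with equality iff $X_0$ is $(t^r)$ for $P$.*

(b) *If $P$ is admissible, then $\nu(X,P)\ge\nu_r(P)$, with equality iff $X_0$ is $(t^r)$ for $P$.*

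(c) *If $P$ is admissible and $d\ge k$, then, with $0^0=1$,*
$$\nu(X,P)-\nu_r(P)=\sum_{i=0}^{d-k}\ \sum_{j=0}^{k-1}\binom{i+j}{j}(r-1)^i\,r^j\operatorname{ex}_r(\Gamma^{ij}).\tag{3.4}$$

Part (a) makes no assumption on $P$. Part (b) says that $(t^r)$ holds exactly where $\nu$ is minimal among the admissible transversals with a given $(r-1)$-jet.

The proof begins by trading a general perturbation of degree $r$ for powers of linear forms.

**Lemma 3.5.** *For every $P$, every constructible function $\alpha$, and general $g\in U$,*
$$J(\alpha;y,g)=\sum_{i\ge0}\ \sum_{j=0}^{k-1}\binom{i+j}{j}(1-r)^i\,r^j\;J\big(\alpha1_{L^{ij}};\,y_{k-j},\,\ell_{i+j+1}^{\,r}\big).$$

*Proof.* If $\alpha$ is supported in $P$, the sets involved are punctured germs independent of $t$, and all terms vanish. By linearity and induction on dimension, we may take $\alpha=1_{V_0-P}$ and compute on $\tilde V$.

At $q\in\pi^{-1}(0)$, put $c=a-rb$. Since $I(P)+\mathfrak m^r$ is invertible, either $c\le0$ or $c\ge0$ componentwise. Let $\sum'$ denote the sum over the compact $E$ with $a_E>rb_E$, with weights $a_E-rb_E$.

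Write $g=s^{rb}\tilde g$. Off $D$, the equation $y=tg$ reads $s^c\tilde y=t\tilde g$. If $c\le0$, it has no solution near $q$ for small $t$.

Otherwise $y/s^b$ vanishes at $q$, so $x/s^b$ does not. Bertini's theorem then applies to $\tilde g$. Thus
$$Z=\{\tilde g\wedge\tilde y=0\}\quad\text{and}\quad Z'=\{\tilde g=0\}$$
are smooth of codimensions $k-1$ and $k$, and transverse to the strata of $D$.

The solutions lie in $Z$. On $Z$ the equation becomes $s^c=t\lambda$, where $\lambda$ is a coordinate at points of $Z'$ and a unit elsewhere. Such a unit can be absorbed into some $s_l$. Lemma 1.9 gives
$$J(\alpha;y,g)={\sum}'\chi(E^\circ\cap Z-Z').$$

For the $(i,j)$ term, the equation on the slice is $s^c\tilde h=t\tilde\ell^{\,r}$. By (1.7) and Lemma 1.9, the points where $\tilde h\tilde\ell=0$ contribute $0$. So
$$J(\alpha1_{L^{ij}};h,\ell^r)={\sum}'\chi\big(E^\circ\cap\tilde L^{ij}-\{\tilde h\tilde\ell=0\}\big),$$
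where $\tilde L^{ij}$ is the strict transform of the slice.

It remains to compare these Euler characteristics on each $E$. Let $\omega$ and $\tau$ be the first Chern classes of the line bundles of which $\tilde y_l$ and $\tilde\ell$ are sections. Then $\omega^k=0$. Put
$$A=\frac{\omega}{1+\omega},\qquad H=\frac{\tau}{1+\tau},\qquad R=\frac{r\tau}{1+r\tau}.$$
By (1.8), the Euler characteristic in the $(i,j)$ term is
$$\int_Ec_E\,(1-A)(1-H)A^{k-1-j}H^{i+j}.$$

The set $Z$ is the zero set of a section of $N=(\mathcal O^k/\tilde y)\otimes\mathcal O(r\tau)$. We have
$$c(N)=\frac{(1+r\tau)^k}{1+r\tau-\omega},\qquad c_{k-1}(N)=K:=\sum_{j=0}^{k-1}\omega^{k-1-j}(r\tau)^j .$$
Since $(r\tau-\omega)K=(r\tau)^k$, formula (1.8) gives
$$\chi(E^\circ\cap Z-Z')=\int_Ec_E\Big(\frac{K}{c(N)}-R^k\Big)=\int_Ec_E\,\frac{K}{(1+r\tau)^k}.$$

As formal power series in $\omega$ and $\tau$, we have $R-A=(r\tau-\omega)(1-A)(1-R)$. Therefore
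$$\frac{K}{(1+r\tau)^k}\equiv\frac{R^k-A^k}{r\tau-\omega}=(1-A)(1-R)\sum_{j=0}^{k-1}A^{k-1-j}R^j\pmod{\omega^k}.$$
Finally,
$$(1-R)R^j=\frac{(1-H)\,r^jH^j}{(1+(r-1)H)^{j+1}}=(1-H)\sum_{i\ge0}\binom{i+j}{j}(1-r)^i\,r^jH^{i+j}.$$
Substituting proves the lemma. ∎

**Proposition 3.6.** *For every $P$ and general $g\in U$, the number $(-1)^{d-k}J(\operatorname{Eu}_X;y,g)$ equals the right side of (3.4). This is understood to be $0$ if $d<k$.*

*Proof.* In Lemma 3.5, the terms with $i>d-k$ vanish, because then $X\cap L^{ij}\subset P$. For $i\le d-k$, it suffices to show that
$$J(\operatorname{Eu}_X1_{L^{ij}};h,\ell^r)=(-1)^{d-k-i}\operatorname{ex}_r(\Gamma^{ij}).$$

The set $\{h=\ell=0\}-\{0\}$ contributes $0$, so only points with $h\ne0$ matter. At these points $\operatorname{Eu}_X$ is the Euler obstruction of the slice, and the fibers of $h$ on the slice have dimension $d-k-i$.

Work in the region of (1.6). By (1.5), the weighted Euler characteristic of a fiber of $(h,\ell)$ is a constant, plus $(-1)^{d-k-i}$ times the number of points of $\Gamma^{ij}$ in that fiber.

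Integrate this over the punctured disc $\{(tv^r,v):0<|v|\le\delta\}$. Its $\chi_c$ is $0$, so the constant drops out. On a branch of $\Gamma^{ij}$, the equation $h=t\ell^r$ has $\max(0,\operatorname{ord}h-r\operatorname{ord}\ell)$ nonzero solutions. Lemma 2.2 completes the proof. ∎

*Proof of the Theorem.* We first prove (c). By Sard's theorem, almost every $P_u$ is transverse to the strata throughout a fixed punctured neighborhood of $0$. By Fubini's theorem, we can choose a general $g$ and arbitrarily small $t_0\ne0$ such that $P_{t_0g}$ has this property and $\nu(X,P_{t_0g})=\nu_r(P)$.

Consider the map $(p,t)\mapsto(y-tg(x),t)$ on $(X\cap B_\epsilon)\times\mathbf C$. Since $P$ is admissible, this map is a stratified submersion along the boundary over a small polydisc. Its critical values form an analytic set, which is nowhere dense in each slice $t=\text{const}$. Off this set, the weighted Euler characteristic of the fiber is constant.

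For $t=0$ this constant is $\chi(F_P,\operatorname{Eu}_X)$. For $t=t_0$, let the value of $y-t_0g$ tend to $0$. The fiber then consists of $F_{P_{t_0g}}$ inside a smaller ball $B_{\epsilon'}$, and a stratified copy of $X\cap P_{t_0g}\cap(B_\epsilon-B_{\epsilon'})$ outside it. Since a small punctured ball contributes $0$,
$$\chi(F_P,\operatorname{Eu}_X)-\chi(F_{P_{t_0g}},\operatorname{Eu}_X)=J(\operatorname{Eu}_X;y,g).$$
Proposition 3.6 now gives (c).

For (b), suppose first that $d\ge k$. All terms of (3.4) are nonnegative, and $\operatorname{ex}_r(\Gamma)$ has coefficient $1$. If the sum vanishes, then $\theta\le r$, and $(T_r)$ holds by Theorem 2.1. If $(T_r)$ holds, every term vanishes by Lemma 2.2.

If $d<k$, then $I(P)\subseteq\mathfrak b$ gives the inequality. By Rees's theorem [R], equality holds iff $\mathfrak m^r\mathcal O_X\subseteq\overline{I(P)\mathcal O_X}$. This is $(T_r)$ by Remark 1.3.

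For (a), let $P'$ be a general perturbation of $P$ by terms of degree $r+1$. It is admissible, has the same $r$-jet as $P$, and satisfies $\nu(X,P')=\nu_{r+1}(P)$. Apply (b) to $P'$. ∎

**Corollary 3.7.** *If $P$ is admissible and $d\ge k$, then $\theta\le r+\nu(X,P)-\nu_r(P)$. In particular, $X_0$ is $(t^s)$ for $P$ when $s=1+\nu(X,P)-\nu_1(P)$.*

*Proof.* We have $\operatorname{ex}_r(\Gamma)\ge\theta-r$. ∎

The bound is sharp. Equality holds for $X=\{y=x_1^m+x_2^2+\dots+x_n^2\}$ with $m\geq2$ and $r\le m$.

Following [GTW, 2.6 and 2.7], say that $X$ itself is $(t^r)$ for $P$ if $X_0$ is, and if $|x|^r\le C|y|$ on $S(X)$. The next result shows that one of the two Milnor numbers in [GTW, 4.3] suffices.

**Corollary 3.8.** *Let $X$ be a complete intersection, and let $X\cap P$ be an isolated complete intersection singularity of dimension $d-k$. Then $X$ is $(t^r)$ for $P$ iff $\mu(X\cap P)$ is minimal among the transversals with the same $(r-1)$-jet.*

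*Proof.* Here $P$ is admissible and $\dim S(X)\le k$. Let $S_l$ be the $k$-dimensional components of $S(X)$. Let $\mu_l$ and $\mu_l'$ be the Milnor numbers of a normal slice to $X$ at a general point of $S_l$, and of a generic hyperplane section of that slice.

The fiber $F_P$ has $\nu(S_l,P)$ singular points on $S_l$, and no others. At each of them $\operatorname{Eu}_X=1+(-1)^{d-k-1}\mu_l'$. Smoothing these points gives the Milnor fiber of $X\cap P$, so
$$\mu(X\cap P)+(-1)^{d-k}=\nu(X,P)+\sum_l(\mu_l+\mu_l')\,\nu(S_l,P).$$

A general $P_u$ minimizes all terms on the right simultaneously. If $X$ is $(t^r)$ for $P$, then $P$ also minimizes each term, by Theorem 3.3(b) and Remark 1.3. So $\mu$ is minimal.

Conversely, if $\mu$ is minimal, then so is $\nu(X,P)$, and $X_0$ is $(t^r)$ for $P$. Suppose the inequality on $S(X)$ failed. Remark 1.3 would give $u_i\to0$ such that $X\cap P_{u_i}$ has a singular point $p_i\ne0$, with $p_i\to0$. Semicontinuity of the total Milnor number [Lo] would give $\mu(X\cap P_{u_i},0)<\mu(X\cap P)$, a contradiction. ∎

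**Example 3.9.** The weight $\operatorname{Eu}_X$ cannot be omitted. In $\mathbf C^5$, let
$$X=\{a_1=a_2=0\}\cup\{b_1=b_2=0\},\qquad P=\{b_1+a_1a_2+z^m=0\},\quad m\ge2.$$
Then $\chi(F_P)=1+m-m=1$, which is also the value for a general hyperplane. However, $\nu(X,P)=m+1$ and $\nu_1(P)=2$, so $(t^1)$ fails.

## §4. Topological triviality and equisingularity of sections

Let $\beta:\mathbf C^n\times U\to M$ be given by $\beta(x,u)=(x,u(x))$. It is a submersion off $\{0\}\times U$. The set $\mathcal X=\beta^{-1}(X)$ is the total space of the family $\{X\cap P_u\}$.

**Definition 4.1.** The family is *topologically trivial at $P$* if there is a germ of homeomorphism $(\mathcal X,0)\to((X\cap P)\times U,0)$ which commutes with the projections to $U$ and is the identity on $\{0\}\times U$.

**Theorem 4.2.** *Let $X$ be any reduced equidimensional germ and $P$ any direct transversal. If the family is topologically trivial at $P$, then $X_0$ is $(t^r)$ for $P$.*

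*Proof.* Put $\mathcal X^*=\mathcal X-\{0\}\times U$. Near the origin it is homeomorphic to $(X\cap P-\{0\})\times U$.

If $d<k$, then $\dim\mathcal X^*<\dim U$, so $\mathcal X^*$ is empty near the origin. Remark 1.3 then gives $(T_r)$.

Suppose $d\ge k$. Let $\mathcal G$ be the extension by zero to $\mathcal X$ of $\beta^*IC_X|\mathcal X^*$. On $\mathcal X^*$ it is the intersection complex, up to shift. That complex is a topological invariant [GM]. So, under the trivialization, $\mathcal G$ is pulled back from $X\cap P$. Hence every nonzero linear form $\lambda$ on $U$ has no vanishing cycles for $\mathcal G$ near the origin.

By a theorem of Massey [M, 3.4], the supports of the vanishing cycles of the functions $\lambda-v$, $v\in\mathbf C$, cover exactly the points where $d\lambda$ lies in the microsupport. Over $\mathcal X^*$, the microsupport of $\mathcal G$ contains $\beta^*\Lambda$.

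A covector $\eta\,dy\in\Lambda$ at $(x,0)$, with $x,\eta\ne0$, would pull back at $u=0$ to $d\lambda$, where $\lambda(u)=\eta\cdot u(x)$ is nonzero. This is impossible. So $P$ has an isolated tangency with $X$.

Now let $\alpha$ be the stalkwise Euler characteristic of $IC_X$. Restrict $\mathcal G$ to the family over a general line $u=tg$. By triviality, the stalk at the origin of its nearby cycles is $\mathcal G_0=0$. Thus $J(\alpha;y,g)=0$.

Since $IC_X$ is perverse, its characteristic cycle is effective [KS]. So
$$\alpha=\sum_Sc_S(-1)^{\dim S}\operatorname{Eu}_{\bar S},\qquad c_S\ge0,$$
where $S$ runs over the strata, and $c_S=1$ for the open ones. It follows that
$$\sum_Sc_S\,(-1)^{\dim S-k}J(\operatorname{Eu}_{\bar S};y,g)=0.$$

Each term is nonnegative by Proposition 3.6, so each is zero. The open strata give $\operatorname{ex}_r(\Gamma)=0$. Theorem 2.1 now gives $(T_r)$. ∎

Now let $X\ne M$ be any reduced germ, not necessarily equidimensional. Fix a Whitney stratification in which $\{0\}$ is a stratum. Put
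$$N(P)=\sum_{S\ne\{0\}}\nu(\bar S,P)$$
if $P$ is admissible, and $N(P)=\infty$ otherwise.

**Theorem 4.3.** *For any direct transversal $P$ and any $r\ge1$, the following are equivalent.*

1. *Every stratum $S\ne\{0\}$ is $(t^r)$ for $P$.*
2. *Every $\beta^{-1}(S)$, $S\ne\{0\}$, is Verdier regular over $\{0\}\times U$ near the origin.*
3. *The family $\{X\cap P_u\}$ is topologically trivial at $P$, by a homeomorphism which preserves the strata.*
4. *$N(P)$ is minimal among the transversals with the same $(r-1)$-jet.*

*Proof.* The equivalence of (1) and (2) is [GTW, 2.23].

Under (2), the $\beta^{-1}(S)$ and $\{0\}\times U$ form a Whitney stratification. The isotopy theorem [V] gives (3).

A trivialization as in (3) restricts to one for each $\bar S$. So (3) implies (1), by Theorem 4.2.

Finally, each of (1) and (4) implies that $P$ is admissible. A general $P_u$ minimizes all the $\nu(\bar S,\cdot)$ at once. So (1) and (4) are equivalent, by Theorem 3.3(b). ∎

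The last example shows that the multiplicities of the strata of dimension less than $k$ are needed in $N$. It also shows that Corollary 3.8 does not extend to determinantal germs with $\mu$ replaced by the Euler characteristic.

**Example 4.4.** Let $K$ be the cone of $2\times3$ matrices $(a_{ij})$ of rank at most $1$. Let $X=K\times\mathbf C$, with coordinate $z$ on the second factor, and let
$$P_m=\{a_{11}-a_{22}=0,\ \ a_{23}-a_{12}=z^m\}.$$

Every nonzero conormal to $P_m$ has matrix part of rank $2$. Every element of $\Lambda$ has matrix part of rank at most $1$. So $X_0$ is $(t^1)$ for every $P_m$. By Theorem 3.3, the smooth Milnor fibers $F_{P_m}$ all have the generic Euler characteristic (compare the computations in [DP]).

On the other hand, the singular stratum $S$ is the $z$-axis, and $\nu(S,P_m)=m$. The conditions of Theorem 4.3 therefore hold for $P_m$ exactly when $r\ge m$.

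## References

[A] N. A'Campo, *La fonction zêta d'une monodromie*, Comment. Math. Helv. 50 (1975).

[BCR] J.-P. Brasselet, N. Chachapoyas, M. A. S. Ruas, *Generic sections of essentially isolated determinantal singularities*, Internat. J. Math. 28 (2017).

[BLS] J.-P. Brasselet, Lê D. T., J. Seade, *Euler obstruction and indices of vector fields*, Topology 39 (2000).

[BMPS] J.-P. Brasselet, D. Massey, A. J. Parameswaran, J. Seade, *Euler obstruction and defects of functions on singular varieties*, J. London Math. Soc. 70 (2004).

[BS] J. Briançon, J.-P. Speder, *La trivialité topologique n'implique pas les conditions de Whitney*, C. R. Acad. Sci. Paris 280 (1975).

[DP] J. Damon, B. Pike, *Solvable groups, free divisors and nonisolated matrix singularities II*, Geom. Topol. 18 (2014).

[G] T. Gaffney, *Aureoles and integral closure of modules*, in Stratifications, Singularities and Differential Equations II, Hermann, 1997.

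[GR] T. Gaffney, M. A. S. Ruas, *Equisingularity and EIDS*, Proc. Amer. Math. Soc. 149 (2021).

[GTW] T. Gaffney, D. Trotman, L. Wilson, *Equisingularity of sections, $(t^r)$ condition, and the integral closure of modules*, J. Algebraic Geom. 18 (2009). Numbering follows arXiv:math/0508615.

[GM] M. Goresky, R. MacPherson, *Intersection homology II*, Invent. Math. 72 (1983).

[HL] H. Hamm, Lê D. T., *Un théorème de Zariski du type de Lefschetz*, Ann. Sci. École Norm. Sup. 6 (1973).

[I] I. N. Iomdin, *Complex surfaces with a one-dimensional set of singularities*, Siberian Math. J. 15 (1974).

[KS] M. Kashiwara, P. Schapira, *Sheaves on Manifolds*, Springer, 1990.

[L] Lê D. T., *Some remarks on relative monodromy*, in Real and Complex Singularities (Oslo, 1976), Sijthoff and Noordhoff, 1977.

[Lo] E. Looijenga, *Isolated Singular Points on Complete Intersections*, Cambridge Univ. Press, 1984.

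[M] D. Massey, *A little microlocal Morse theory*, Math. Ann. 321 (2001). Numbering follows arXiv:math/0006185.

[R] D. Rees, *$\mathfrak a$-transforms of local rings and a theorem on multiplicities of ideals*, Proc. Cambridge Philos. Soc. 57 (1961).

[S] J. Schürmann, *Topology of Singular Spaces and Constructible Sheaves*, Birkhäuser, 2003.

[Sn] J. Snoussi, *Limites d'espaces tangents à une surface normale*, Comment. Math. Helv. 76 (2001).

[T1] B. Teissier, *Cycles évanescents, sections planes et conditions de Whitney*, Astérisque 7–8 (1973).

[T2] B. Teissier, *Variétés polaires I*, Invent. Math. 40 (1977).

[Ti] M. Tibăr, *Bouquet decomposition of the Milnor fibre*, Topology 35 (1996).

[TW] D. Trotman, L. Wilson, *Stratifications and finite determinacy*, Proc. London Math. Soc. 78 (1999).

[V] J.-L. Verdier, *Stratifications de Whitney et théorème de Bertini–Sard*, Invent. Math. 36 (1976).

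[Z] M. Zach, *Bouquet decomposition for determinantal Milnor fibers*, arXiv:1804.02220.
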